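\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\Ren}{Ren}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fd}{\mathfrak d}
\newcommand{\Kk}{\mathcal K}
\newcommand{\Hh}{\mathcal H}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\red}{\mathrm{red}}
\newcommand{\LC}{\mathrm{LC}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\wh}{\widehat}
\newcommand{\tphi}{\widetilde\varphi}

\begin{document}

\title[Adiabatic limit along singular orbits]
{Adiabatic limit of the Eta invariant along the orbits of a compact Lie group}
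\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 Mathematics Subject Classification. Primary: 58J28. Secondary: 53C20, 57S15, 58J20.}

\begin{abstract}
We determine the adiabatic limit of the eta invariant of a closed manifold collapsed along the orbits of a compact connected Lie group. The action is \emph{arbitrary}, so the orbits may drop in dimension and the curvature may be \emph{unbounded}. For a torus, the limit is the renormalized value at the identity of the equivariant eta invariant.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The eta invariant of Atiyah, Patodi and Singer \cite{APS} depends on the whole spectrum, and one of the few ways to compute it is to collapse the manifold. For a fibration over the circle, the resulting \emph{adiabatic limit} was found by Witten \cite{W}, Bismut and Freed \cite{BF}, and Cheeger \cite{Ch87}. General fibrations were treated by Bismut and Cheeger \cite{BC} and by Dai \cite{Dai}, and Seifert fibrations by Goette \cite{Go14}. In many of the explicit examples the fibers are the orbits of a group. This is so for circle bundles \cite{Z} and for the quotients of $\mathrm{PSL}(2,\R)$, which were studied by Seade and Steer \cite{SS} in the compact case and by Loya, Moroianu and Park \cite{LMP} when the base has cusps. Limits of eta invariants under collapse with bounded curvature were considered in \cite{CG,Rong,Yang}.

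These works require either fibers of constant dimension or a two-sided curvature bound. Both conditions fail, in general, when a manifold is collapsed along the orbits of a compact group, which is the basic example of collapse with only a lower curvature bound. The principal orbits then fiber over a noncompact base, and curvature concentrates at its ends, around singular orbits which are nested inside one another. In this paper we find the adiabatic limit for every such action.

Let $(M,g)$ be a closed oriented Riemannian manifold of dimension $4k-1$, and let a compact connected Lie group $G$ act on it by isometries. Fix an invariant inner product $Q$ on the Lie algebra $\g$, with orthonormal basis $Z_i$, and denote by $K_Z$ the Killing field of $Z\in\g$. The \emph{Cheeger metrics} \cite{Ch73} are given by
\begin{equation}\label{e:cheeger}
g_\e^{-1}=g^{-1}+\e^{-2}\sum_i K_{Z_i}\otimes K_{Z_i},\qquad 0<\e\le\infty .
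\end{equation}
As $\e\to0$ they collapse $M$ to $M/G$. For a circle acting with a unit Killing field, this is the family of \cite{LMP,SS} with fiber radius $\e(1+\e^2)^{-1/2}$.

We treat two operators at once. Either $\eta$ is the eta invariant of the odd signature operator and $\varphi=L_k$, or $M$ is spin, $\eta$ is the eta invariant of the Dirac operator and $\varphi=2\wh A_k$. Let $\tphi$ be the Chern--Simons form, so that $d\tphi(D_0,D_1)=\varphi(D_1)-\varphi(D_0)$, and let $\nabla,\nabla^\e$ be the Levi-Civita connections of $g,g_\e$. By \cite{APS},
\begin{equation}\label{e:var}
\eta(g_\e)=\eta(g)+\int_M\tphi(\nabla,\nabla^\e)+j(\e),\qquad j(\e)\in\mathbb Z .
\end{equation}
For the signature operator $j(\e)=0$. For the Dirac operator $j(\e)$ records the eigenvalues which cross zero. It vanishes, for instance, if $g$ has nonnegative sectional curvature and positive scalar curvature, since $g_\e$ inherits these properties. Our first result is the existence of the limit.

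\begin{theorem}\label{t:conv}
For every isometric action of $G$ on $M$ there is a real number $\eta_{\mathrm{ad}}$ such that
\[
\eta(g_\e)-j(\e)=\eta_{\mathrm{ad}}+O\big(\e\,|\log\e|^{\dim G}\big)\qquad\text{as}\quad\e\to0 .
\]
\end{theorem}

On compact subsets of the regular part, the behavior of $g_\e$ is well understood \cite{SSW}. Theorem \ref{t:conv} requires control up to the singular orbits. We obtain it by showing that $\nabla^\e$ extends \emph{smoothly} to a compact manifold with corners, built in the manner of the resolution of Albin and Melrose \cite{AM}.

Our main result identifies the limit. Let $T\subset G$ be a maximal torus with Lie algebra $\ft$ and Weyl group $W_G$, and let $\Delta$ be the product of the positive roots. The equivariant eta invariant $\eta_\gamma$ of Donnelly \cite{Don} is in general unbounded as $\gamma\to1$, so its limit at the identity has to be renormalized. Following Berline and Vergne \cite{BV2} and Guo, Paycha and Zhang \cite{GPZ}, the inner product $Q$ determines a projection $\pi_Q$ from the rational functions on $\ft$ with linear poles onto the polynomials; we recall it in Section \ref{s:defect}. If $f$ is homogeneous of degree zero, then
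\begin{equation}\label{e:ren}
\Ren f:=\frac1{|W_G|}\sum_{w\in W_G}\frac{\pi_Q(\Delta f)}{\Delta}(wX)
\end{equation}
is a constant, which we call its \emph{renormalized value}. Regarding $K$ as a bundle map $\g\to TM$, we also put $A=(\e^2+K^*K)^{-1}K^*$ and define the \emph{reductive connection} $\nabla^\red_\e$ by
\begin{equation}\label{e:red}
g_\e\big((\nabla^\e-\nabla^\red_\e)_uv,\,w\big)=\tfrac12\,\e^2\,Q\big([Au,Av],Aw\big).
\end{equation}

\begin{theorem}\label{t:main}
Let $G$ act isometrically on $M$, with no assumption on the isotropy groups.
\begin{enumerate}
\item For $X\in\ft$ outside finitely many hyperplanes,
\[
\eta_{\exp sX}(g)=\sum_{i=-2k}^{0}s^i\,\eta_i(X;g)+O(s)\qquad\text{as}\quad 0\ne s\to0,
\]
and $\eta_0(\,\cdot\,;g)$ is a rational function of degree zero with linear poles.
\item As $\e\to0$,
\begin{equation}\label{e:main}
\eta(g_\e)=\Ren\eta_0(\,\cdot\,;g_\e)+\int_M\tphi(\nabla^\red_\e,\nabla^\e)+o(1),
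\end{equation}
and the integral has a limit. If $T$ has no fixed point, the first term on the right equals $\Ren\eta_0(\,\cdot\,;g)+j(\e)$.
\item If $G$ is a torus, with or without fixed points, then
\begin{equation}\label{e:torus}
\eta_{\mathrm{ad}}=\pi_Q\,\eta_0(\,\cdot\,;g).
\end{equation}
\end{enumerate}
\end{theorem}

The closest earlier result is Goette's formula for the eta invariant of a homogeneous space \cite{Go09}, which corresponds to the case of a single orbit. It contains the same Chern--Simons term, so this term cannot be dropped for nonabelian groups. The existence of the expansion in (1) for a fixed $X$ is due to Goette \cite{Go00} when $K_X$ has no zeros, and to Liu and Ma \cite{LM} in general. The projection $\pi_Q$ comes from the local Euler--Maclaurin formula for polytopes \cite{BV1,BV2}. Formula \eqref{e:torus} says that collapsing the metric carries out exactly this algebraic subtraction of poles. We record two consequences of the theorem and its proof.

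\begin{corollary}\label{c:torus}
Let $G$ be a torus.
\begin{enumerate}
\item If $G$ has no fixed point on $M$, then $\lim_{\e\to0}\eta(g_\e)$ for the signature operator depends only on the oriented $G$-manifold and on $Q$. It is rational if $Q$ is rational on the integral lattice.
\item Let $G$ act on $\mathbb C^{2k}$ with nonzero weights $w_1,\dots,w_{2k}$, and let $g_1$ be the Cheeger metric with $\e=1$ obtained from the flat metric. For every polynomial $\varphi$ of degree $4k$ in the Pontryagin forms,
\[
\int_{\mathbb C^{2k}}\varphi(g_1)=\pi_Q\Big(\frac{\varphi(w_1,\dots,w_{2k})}{w_1\cdots w_{2k}}\Big),
\]
where on the right $p_i$ is replaced by the $i$-th elementary symmetric function of the $w_j^2$.
\end{enumerate}
\end{corollary}

For example, take the signature operator and the standard action of $T^2$ on $S^3=\partial B^4$. Then $\eta_0=\frac13(x_1/x_2+x_2/x_1)$. If $q_{ij}$ is the inner product of the weights $x_i$ and $x_j$, then for every invariant metric
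\[
\lim_{\e\to0}\eta(g_\e)=\frac{q_{12}}3\Big(\frac1{q_{11}}+\frac1{q_{22}}\Big).
\]
Our manifolds are closed, so the continuous spectrum met in \cite{LMP} does not occur. We do not address whether $j(\e)$ is eventually constant for a general Dirac operator.

Section \ref{s:conn} describes the two connections and proves a vanishing lemma for Chern--Weil forms. In Section \ref{s:space} we construct the manifold with corners and prove Theorem \ref{t:conv}. In Section \ref{s:defect} we express $\eta-\eta_0$ by characteristic forms. Its limit is computed in Section \ref{s:lower} when no isotropy group has maximal rank, and in Section \ref{s:max} in general.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Cheeger metrics and Reductive connection}\label{s:conn}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We begin with our conventions for equivariant forms, for which we refer to \cite[Chapter 7]{BGV}. We put $K_Z(x)=\frac d{dt}|_{t=0}\exp(tZ)x$, and we write $\g_x$ for the isotropy algebra at $x$. Let $D$ be an invariant metric connection on an equivariant Euclidean bundle. Its \emph{moment} is
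\[
\mu^D(Z)=D_{K_Z}-\mathcal L_Z ,
\]
where $\mathcal L_Z$ is the Lie derivative. The moment of $\nabla$ is $\mu(Z)=\nabla K_Z$. The moment of $d$ on the trivial bundle $\g$, with the adjoint action, is $\ad Z$. For an invariant polynomial $\psi$, in which we include the usual powers of $2\pi$, the form $\psi_X(D)=\psi(D^2-\mu^D(X))$ is closed for $d_X=d-\iota_{K_X}$. Its value at $X=0$ is the Chern--Weil form $\psi(D)$.

We will often use the following fact \cite[Section 7.6]{BGV}. Let a compact Lie group act on a manifold $F$ and on a bundle with connection $D$ over $F$. A principal bundle for this group, with a connection of curvature $\Omega$, gives an associated fiber bundle with fiber $F$, and over it a bundle with an \emph{induced connection}. The Chern--Weil form of the induced connection is obtained by substituting $\Omega$ for $X$ in $\psi_X(D)$. We choose the sign of $\Omega$ so that this holds.

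If $A$ is an equivariant $\g$-valued $1$-form, we put
\begin{equation}\label{e:shift}
D[A]:=D-\mu^D(A),\qquad BZ:=Z-A(K_Z).\qquad\text{Then}\qquad\mu^{D[A]}=\mu^D\circ B .
\end{equation}

Now let $(W,g)$ be any Riemannian $G$-manifold. Over $W\times(0,\infty)$ consider
\[
\kappa:\g\to TW\oplus\g,\qquad\kappa(Z)=(K_Z,\e Z),\qquad U=\kappa(\g),\qquad E=U^\perp,
\]
where the metric is $g\oplus Q$. Let $\pi_U,\pi_E$ be the orthogonal projections. The $1$-form $A=(\e^2+K^*K)^{-1}K^*$ is characterized by either of the equivalent conditions
\begin{equation}\label{e:A}
\kappa(Av)=\pi_U(v,0),\qquad\qquad \e^2Q(Z,Av)=\langle K_Z,\,v-K_{Av}\rangle\quad\text{for all }Z\in\g .
\end{equation}
For this form,
\begin{equation}\label{e:B}
B=\e^2(\e^2+K^*K)^{-1}.
\end{equation}
The map $(v,Z)\mapsto v-\e^{-1}K_Z$ is an equivariant isometry $E\to(TW,g_\e)$, with inverse $v\mapsto(v-K_{Av},-\e Av)$. We define three connections on $E$ by
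\begin{equation}\label{e:conn}
\nabla^c=\pi_E(\nabla\oplus d)\pi_E,\qquad\nabla^\red=\nabla^c[A],\qquad
\nabla^\LC=\nabla^\red+\tfrac12\,\pi_E(0\oplus\ad A)\pi_E .
\end{equation}
All these objects are smooth in $1/\e$ up to $\e=\infty$. There $A=0$, $E=TW$, and the three connections equal $\nabla$.

\begin{lemma}\label{l:LC}
On $W\times\{\e\}$, the connections $\nabla^\LC$ and $\nabla^\red$ restrict to $\nabla^\e$ and $\nabla^\red_\e$.
\end{lemma}

\begin{proof}
The map $(W\times G,\,g+\e^2Q)\to(W,g_\e)$, $(x,a)\mapsto a^{-1}x$, is a Riemannian submersion whose fibers are the orbits of the diagonal left action. Along $W\times\{1\}$, after we multiply the second component by $\e$, its vertical and horizontal bundles are $U$ and $E$. By O'Neill's formula, $\nabla^\e_vw$ is the horizontal part of the derivative of the horizontal lift $\wh w$ in the direction $(v,0)-\kappa(Av)$.

The derivative along $(v,0)$ is $\nabla_v\oplus d_v$. The field $\wh w$ is invariant, so it commutes with the Killing field $\wh K_Z$ of the diagonal action. Its derivative along $\wh K_Z$ therefore equals the derivative of $\wh K_Z$ along $\wh w$, which is $(\mu(Z)\oplus\frac12\ad Z)\wh w$. Since $\nabla^c$ has moment $\pi_E(\mu\oplus\ad)\pi_E$, this identifies $\nabla^\e$ with $\nabla^\LC$. The last formula in \eqref{e:conn} then becomes \eqref{e:red}.
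\end{proof}

The reductive connection is useful because of the following lemma.

\begin{lemma}\label{l:vanish}
Let $x:P\to\Sigma$ be an equivariant map of $G$-manifolds. Suppose that the isotropy algebras on $\Sigma$ have constant dimension, and rank smaller than that of $\g$. Let $D$ be an invariant connection over $P$ whose moment at each $p\in P$ vanishes on $\g_{x(p)}^\perp$. Then every Chern--Weil form of $D$ of degree $\dim P$ is zero.
\end{lemma}

\begin{proof}
By the slice theorem, a neighborhood of an orbit in $\Sigma$ retracts equivariantly onto this orbit without changing the isotropy algebras. So we may assume that $\Sigma=G/H$ and $P=G\times_HF$. The hypothesis says that $D$ is induced from its restriction to $F$ by the canonical connection of $G\to G/H$, whose curvature is $\Omega(u,v)=\pm[u,v]_\h$ for $u,v\in\h^\perp$. At a point of $F$, the form in question is thus $f(\Omega)\wedge\mathrm{vol}_F$, where $f$ is a polynomial on $\h$ and $f(\Omega)$ has top degree on $\h^\perp$.

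Polynomials are spanned by powers of linear forms. It is therefore enough to show that the $2$-form $Q(Z,\Omega)(u,v)=\pm Q([Z,u],v)$ is degenerate for each $Z\in\h$. Choose maximal abelian subalgebras $\fs\subset\h$ and $\ft'\subset\g$ with $Z\in\fs\subset\ft'$, and choose $0\ne u\in\ft'\cap\fs^\perp$. The projection of $u$ to $\h$ commutes with $\fs$ and is orthogonal to $\fs$, so it is zero. Hence $u\in\h^\perp$ and $[Z,u]=0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Analysis on the adiabatic space}\label{s:space}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we extend the connections \eqref{e:conn} to $\e=0$ and prove Theorem \ref{t:conv}. Let $W$ be a compact Riemannian $G$-manifold. For later use we allow it to have corners. By a \emph{stratum} we mean a component of a level set of $\dim\g_x$.

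We modify $W\times[0,\infty]$ by equivariant radial blow-ups, for which we refer to \cite{AM}. Start with $W_0=W\times\{0\}$. Blow up, in the ambient space, the set of points of $W_0$ whose isotropy algebra has the largest dimension, and replace $W_0$ by the closure of the lift of the complement of this set. If the set contains a whole component of $W_0$, this component is left unchanged and is simply removed from $W_0$. Repeat until $W_0$ is empty. The result is the \emph{adiabatic space} $\wh W$, with its blow-down map
\[
(x,\e):\wh W\longrightarrow W\times[0,\infty].
\]

We now follow a point $p$ over $\e=0$ through this process. This gives coordinates near $p$. It also shows that each center is a submanifold of $W_0$ transversal to the boundary of $W_0$, and that the largest dimension drops at each step.

Put $H_0=G$ and let $H_1$ be the isotropy group of $x(p)$. A neighborhood of its orbit is $G\times_{H_1}V_1$, where $V_1$ is the slice representation. If $x(p)$ lies on the boundary, some of the coordinates on $V_1$ on which $H_1$ acts trivially are required to be nonnegative; this plays no role below. We write $x=a_1u_1$ and $\e_1=\e$ with $u_1\in V_1$. Here and below, $a_i$ ranges over a small transversal to $H_i$ at the identity of $H_{i-1}$.

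At stage $i$ we have a representation $V_i=V_i^{\h_i}\oplus V_i'$ of $H_i$ and coordinates $u_i=w_i+u_i'$ and $\e_i$. The next center which meets the chart is $\{u_i'=0,\ \e_i=0\}$. After it is blown up there are two cases.
\begin{itemize}
\item The image of $p$ is not in the new $W_0$. We use the coordinates $u_i'=\rho_iu$, $\e_i=\rho_i$ with $u\in V_i'$. No further blow-up occurs near $p$, and we put $m=i$.
\item The image of $p$ is the direction of a unit vector $v_{i+1}\in V_i'$. Let $H_{i+1}\subset H_i$ be its stabilizer, which has smaller dimension. Let $V_{i+1}$ be the orthogonal complement of $\R v_{i+1}+\h_iv_{i+1}$ in $V_i'$. We use the coordinates
\[
u_i'=\rho_i\,a_{i+1}(v_{i+1}+u_{i+1}),\qquad\e_i=\rho_i\e_{i+1},\qquad u_{i+1}\in V_{i+1}.
\]
On the new $W_0=\{\e_{i+1}=0\}$, the isotropy algebra is conjugate to the stabilizer of $u_{i+1}$ in $\h_{i+1}$, so we have reached stage $i+1$.
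\end{itemize}
Put $r_i=\rho_1\cdots\rho_i$, $r_0=1$, $v_1=0$ and $a=a_1\cdots a_m$. Since $a_{i+1}$ fixes $v_l$ and $w_l$ for $l\le i$, we obtain
\begin{equation}\label{e:chart}
x=a\Big(\sum_{i=1}^m r_{i-1}(v_i+w_i)+r_mu\Big),\qquad\e=r_m,\qquad m\le\dim G+1 .
\end{equation}
At $p$ we have $a_i=1$, $w_i=0$ and $\rho_i=0$ for all $i$.

The set $\{\e=0\}$ is a finite union of boundary hypersurfaces $N$, which we call the \emph{adiabatic faces}. There is one for each stratum $\Sigma_N$. Over the interior of $\Sigma_N$, the interior of $N$ is the normal bundle of $\Sigma_N$, and $x$ is its projection.

\begin{proposition}\label{p:smooth}
The bundle $U$ extends to a smooth subbundle of $x^*TW\oplus\g$ over $\wh W$, and $A$ extends to a smooth $1$-form on $\wh W$.
\end{proposition}

\begin{proof}
We work near $p$. Put $\h_{m+1}=0$. For $0\le i\le m$ choose a basis of a complement of $\h_{i+1}$ in $\h_i$, and say that its elements have \emph{level} $i$. If $Z$ has level $i$, it annihilates $v_l$ and $w_l$ for $l\le i$. By \eqref{e:chart}, the section $r_i^{-1}\kappa(\Ad_aZ)$ is smooth. Its value at $p$ is
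\[
(K_Z,0)\quad\text{if }i=0,\qquad(Zv_{i+1},0)\quad\text{if }0<i<m,\qquad(Zu,Z)\quad\text{if }i=m .
\]
These vectors are independent, because the tangent space of the orbit and the spaces $\h_iv_{i+1}$ are in direct sum. This proves the first assertion.

Apply the Gram--Schmidt process to these sections in the order of increasing level. As $r_i/r_l$ is smooth for $l\le i$, we get a smooth orthonormal frame $e_\alpha$ of $U$ and a smoothly varying basis $Z_\alpha$ of $\g$ with
\begin{equation}\label{e:frame}
\kappa(Z_\alpha)=r_{i(\alpha)}\,e_\alpha,
\end{equation}
where $i(\alpha)$ is the level. Let $e_\alpha'$ be the component of $e_\alpha$ in $x^*TW$. By \eqref{e:A},
\[
A=\sum_\alpha r_{i(\alpha)}^{-1}\,\langle e_\alpha',dx\rangle\,Z_\alpha .
\]
Fix $\alpha$, put $i=i(\alpha)$, and let $1\le l\le i$. We must show that all components of the $1$-form $\langle e_\alpha',dx\rangle$ vanish on $\{\rho_l=0\}$. By continuity we may work at a point where the other $\rho$'s are nonzero.

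Let $O$ be the tangent space of the orbit through $x$, and let $v^\perp$ denote the component of $v$ orthogonal to $O$. By \eqref{e:frame}, the space $\kappa(\g)=O\oplus0$ is spanned by the frame vectors of level less than $l$. Hence $e_\alpha'\perp O$. Moreover $Z_\alpha\in\g_x$, so $\Lambda=\mu(Z_\alpha)$ is a skew endomorphism which preserves $O$. We differentiate $K_{Z_\alpha}=r_ie_\alpha'$ covariantly along an arbitrary tangent vector $\zeta$ to $\wh W$. The term $K_{dZ_\alpha(\zeta)}$ lies in $O$ and $r_i=0$, so
\begin{equation}\label{e:key}
\Lambda\,dx(\zeta)^\perp=dr_i(\zeta)\,e_\alpha' .
\end{equation}
Since $dr_i(\partial_{\rho_l})\ne0$, it follows that $e_\alpha'=\Lambda n$ for some vector $n$. Using \eqref{e:key} again, we get
\[
\langle e_\alpha',dx(\zeta)\rangle=\langle\Lambda n,dx(\zeta)^\perp\rangle
=-dr_i(\zeta)\,\langle n,\Lambda n\rangle=0 .\qedhere
\]
\end{proof}

Consequently $E$, $B$ and the connections \eqref{e:conn} are smooth on $\wh W$. By \eqref{e:B}, $B$ is symmetric and $BK^*K=\e^2(1-B)$. The image of $K^*K$ is $\g_x^\perp$. Together with \eqref{e:shift}, this gives for $p\in\wh W$
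\begin{equation}\label{e:Bprop}
B=B^*,\qquad B=1\ \text{ on }\g_p,\qquad B=0\ \text{ on }\g_{x(p)}^\perp\ \text{ if }\e(p)=0 .
\end{equation}
When $W$ is oriented, we orient $\wh W$ and its adiabatic faces so that $\{\e=\infty\}$ appears in the boundary with positive sign and each $N$ with negative sign.

\begin{proof}[\bf Proof of Theorem \ref{t:conv}]
By \eqref{e:var} and Lemma \ref{l:LC},
\[
\eta(g_\e)-j(\e)=\eta(g)-\int_{M\times[\e,\infty]}\varphi(\nabla^\LC).
\]
The integrand is smooth on the compact manifold with corners $\wh M$. In the coordinates \eqref{e:chart}, the omitted region $\{\rho_1\cdots\rho_m<\e\}$ has volume $O(\e|\log\e|^{m-1})$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Renormalized value and Localization defect}\label{s:defect}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we prove part (1) of Theorem \ref{t:main} and reduce the rest to a statement about characteristic forms.

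A rational function on $\ft$ has \emph{linear poles} if its denominator is a product of linear forms. We call it \emph{polar} if it is a linear combination of functions
\begin{equation}\label{e:polar}
\frac{f(\pr_\fs X)}{\ell_1(X)\cdots\ell_n(X)},\qquad n\ge1 .
\end{equation}
Here $\pr_\fs$ is the orthogonal projection onto a subspace $\fs\subset\ft$, $f$ is a polynomial on $\fs$, and the $\ell_i$ are nonzero linear forms which vanish on $\fs$. By \cite[Theorem 7.3]{BV2} and \cite{GPZ}, every rational function with linear poles is uniquely the sum of a polynomial and a polar function. The polynomial is by definition its image under $\pi_Q$. This projection preserves the degree of homogeneity. If $Q$, the poles and the coefficients are rational, then so are the coefficients of the image \cite{GPZ}. An anti-invariant polynomial of the same degree as $\Delta$ is a multiple of $\Delta$, so \eqref{e:ren} is a constant. Clearly $\Ren1=1$.

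Suppose that $T$ acts on a compact manifold $P$ without fixed points. Cover $P$ by finitely many invariant open sets $C_i$ with equivariant maps $C_i\to T/T_i$, where $T_i\ne T$. Choose a nonzero rational linear form $\ell_i$ on $\ft/\ft_i$, and let $\vartheta_i$ be the pull-back to $C_i$ of the corresponding closed invariant $1$-form. With an invariant partition of unity $\chi_i$, put
\[
\tau=-\sum_i\frac{\chi_i\vartheta_i}{\ell_i(X)},\qquad
d_X\tau=1-\sum_i\frac{d\chi_i\wedge\vartheta_i}{\ell_i(X)},\qquad
\sigma_X=\frac{\tau}{d_X\tau}.
\]
Then $d_X\sigma_X=1$. Expanding the geometric series, we find
\begin{equation}\label{e:sigma}
\sigma_X=\sum_{n\ge1}\ \sum_{i_1,\dots,i_n}\frac{\omega_{i_1\dots i_n}}{\ell_{i_1}(X)\cdots\ell_{i_n}(X)} .
\end{equation}
The sum is finite and the forms $\omega_{i_1\dots i_n}$ do not depend on $X$. At every point $x$ of the support of $\omega_{i_1\dots i_n}$, the forms $\ell_{i_1},\dots,\ell_{i_n}$ vanish on $\ft_x$.

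If $P$ is closed and oriented and $\alpha_X$ is an even $d_X$-closed form, polynomial in $X$, we put
\[
b(\alpha)(X)=\int_P\sigma_X\wedge\alpha_X .
\]
This is a rational function with linear poles. Any other odd invariant form $\sigma'$ with $d_X\sigma'=1$ gives the same integral, since $\sigma'-\sigma_X=d_X(\sigma_X\sigma')$. If $W$ is a compact oriented $T$-manifold with no fixed points on $\partial W$, the localization formula with boundary \cite{BGV,Kal} reads
\begin{equation}\label{e:loc}
\int_W\alpha_X=\int_{W^T}\frac{\alpha_X}{e_X}+b(\alpha|_{\partial W}).
\end{equation}
Here $e_X$ is the equivariant Euler form of the normal bundle of the fixed set $W^T$, normalized so that no constant appears in \eqref{e:loc}.

To deal with fixed points we use the classical method of removing one orbit type at a time by an equivariant bordism.

\begin{lemma}\label{l:bord}
Let $M$ be a closed oriented $G$-manifold of odd dimension. There are an integer $q\ge1$ and a compact oriented $G$-manifold $W$ with $\partial W=qM\sqcup(-M')$, such that no isotropy group of $M'$ has maximal rank and every isotropy group of $W$ occurs in $M$. If $G$ is a torus and $M$ is spin, then $W$ can be taken to be a spin bordism.
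\end{lemma}

\begin{proof}
Let $H$ be maximal among the isotropy groups of maximal rank. The points of orbit type $(H)$ form a closed submanifold. Let $\Sigma$ be one of its components, with normal bundle $\nu$. Then $\nu$ is a bundle over the closed manifold $S=\Sigma/G$ with fiber $G\times_HV$, where $V^H=0$. Its structure group is the compact Lie group $\Kk$ of equivariant automorphisms of the Euclidean vector bundle $G\times_HV\to G/H$, which may move the base \cite[Chapter VI]{Br}. Note that $\dim G/H$ is even.

Consider the bordism group of closed manifolds with a principal $\Kk$-bundle and an orientation of the associated total space. Rationally it is $H_*(B\Kk;\mathbb Q^o)\otimes\Omega_*^{SO}$, where $o$ is the orientation character of $\Kk$ on the fiber. The first factor is a summand of the rational homology of $B\Kk_0$, where $\Kk_0$ is the identity component. It is therefore concentrated in even degrees, and the class of $\nu\to S$ is torsion if $\dim S$ is odd. If $\dim S$ is even, then $\dim V$ is odd. The automorphism $-1$ of $\nu$ then reverses the orientation, so twice the class is zero.

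In both cases, some number $q$ of copies of $\nu\to S$ bounds a bundle $\nu'\to S'$ of the same kind. Attach the disc bundle of $\nu'$ to $qM\times[0,1]$ along the tubular neighborhood of $q\Sigma$ at one end, and round the corners. This removes $\Sigma$ from that end, and creates neither a new orbit type nor a new boundary point of type $(H)$. Repeat this for the other components, treating all copies of a component at once, and then for the finitely many other orbit types of maximal rank.

If $G$ is a torus, then $S=\Sigma$ and $\nu$ is a sum of complex weight bundles. Adding a spin structure on $TS\oplus\nu$ to the data changes the classifying space by a fibration with fiber $K(\mathbb Z/2,1)$. This does not change the rational bordism groups, so the same argument applies.
\end{proof}

From now on $\varphi$ may be any polynomial of degree $4k$ in the Pontryagin forms, except where eta invariants are mentioned. Metrics on manifolds with boundary are invariant and of product form near the boundary. For a compact oriented Riemannian $T$-manifold $W$ of dimension $4k$, put
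\[
I(W)=\int_W\varphi(\nabla)-\int_{W^T}\frac{\varphi_X(\nabla)}{e_X}.
\]
Let $M$ be a closed oriented Riemannian $T$-manifold of dimension $4k-1$. Apply Lemma \ref{l:bord} to the group $T$, extend the metric to $W$, and define the \emph{localization defect}
\begin{equation}\label{e:defect}
\fd(M,g)=\frac1q\Big(b\big(\varphi_X(\nabla)|_{M'}\big)+I(W)\Big).
\end{equation}
It is a rational function of degree zero with linear poles. It does not depend on the choices, as one sees by gluing multiples of two such bordisms along the copies of $M$ and applying \eqref{e:loc}. It is additive and changes sign with the orientation. Gluing in the same way gives
\begin{equation}\label{e:dW}
\fd(\partial W)=I(W)\quad\text{for every }W,\qquad\qquad
\fd(M,g)=b(\varphi_X(\nabla))\quad\text{if }M^T=\emptyset .
\end{equation}

\begin{proposition}\label{p:eta0}
Part (1) of Theorem \ref{t:main} holds, and $\eta(g)-\eta_0(\,\cdot\,;g)=\fd(M,g)$.
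\end{proposition}

\begin{proof}
In the spin case we pass to a finite cover of $T$ whose action lifts to the spin structures. We use two known theorems.

The first is due to Goette \cite[Theorem 0.5]{Go00}; see also \cite{LM}. If $K_X$ has no zeros, then $\eta_{\exp sX}$ has an expansion of the stated form. Its constant term is
\[
\eta-\int\frac{\vartheta}{d_X\vartheta}\wedge\varphi_X(\nabla)=\eta-b(\varphi_X(\nabla)),
\]
where $\vartheta$ is the $1$-form dual to $K_X$.

The second is the index theorem of \cite{APS} together with its equivariant version \cite{Don}. There is a virtual character $\chi$ such that, for generic $X$ and small $s\ne0$,
\[
\eta(\partial W)=\int_W\varphi(\nabla)-\chi(1),\qquad
\eta_{\exp sX}(\partial W)=\Phi(sX)-\chi(\exp sX).
\]
Here $\Phi(sX)$ is the Atiyah--Segal--Singer integral over $W^T$, doubled in the spin case. It is meromorphic in $s$, with a pole of order at most $2k$ at $s=0$ and constant term $\int_{W^T}\varphi_X(\nabla)/e_X$.

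We apply the second theorem to the bordism $W$ of Lemma \ref{l:bord} for the group $T$, and the first to $M'$. The result follows from \eqref{e:defect}.
\end{proof}

For a closed oriented Riemannian $G$-manifold $M$ of dimension $4k-1$, put
\begin{equation}\label{e:J}
J_\e(M)=\Ren\fd(M,g_\e)-\int_M\tphi(\nabla^\red_\e,\nabla^\e).
\end{equation}
By Proposition \ref{p:eta0}, formula \eqref{e:main} is the assertion that $J_\e(M)\to0$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Limit of the defect: Lower rank part}\label{s:lower}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we assume that no isotropy group of $M$ has maximal rank, or equivalently that $M^T=\emptyset$. We first collapse along $T$ alone. Let $\wh M_T$ and $A^T$ be the adiabatic space and the $1$-form for the action of $T$.

\begin{lemma}\label{l:torus}
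Let $D$ be a $T$-invariant connection on an equivariant bundle over $M$, and let $\psi$ be an invariant polynomial of any degree. Then
\[
\int_{\wh M_T}\psi_X\big(D[A^T]\big)=\pi_Q\,b\big(\psi_X(D)\big).
\]
\end{lemma}

\begin{proof}
Put $\alpha_X=\psi_X(D[A^T])$, and pull $\sigma_X$ back from $M$. Since $d_X(\sigma_X\alpha_X)=\alpha_X$, Stokes' theorem gives
\[
b\big(\psi_X(D)\big)=\int_{\wh M_T}\alpha_X+\sum_N\int_Nx^*\sigma_X\wedge\alpha_X .
\]
The first term on the right is a polynomial, so it suffices to show that the others are polar. The isotropy algebra is a constant subspace $\fs\subset\ft$ along $\Sigma_N$. By \eqref{e:shift} and \eqref{e:Bprop}, the moment of $D[A^T]$ vanishes on $\fs^\perp$ along $N$. Hence $\alpha_X|_N$ is a polynomial in $\pr_\fs X$. A term of \eqref{e:sigma} contributes to the integral over $N$ only if its support meets $\Sigma_N$, and then all the linear forms in its denominator vanish on $\fs$. Its contribution therefore has the form \eqref{e:polar}.
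\end{proof}

We pass from $T$ to $G$ through the flag manifold, as Goette \cite{Go09} did for homogeneous spaces. The product $M\times G/T$ fibers over both factors, and we compare the two fibrations by a collapse with two parameters.

\begin{proposition}\label{p:lower}
If $M^T=\emptyset$, then
\begin{equation}\label{e:lower}
\int_{\wh M}\varphi(\nabla^\red)=\Ren b\big(\varphi_X(\nabla)\big),
\end{equation}
and $J_\e(M)\to0$ as $\e\to0$.
\end{proposition}

\begin{proof}
Let $P=\wh M\times G/T$ with the diagonal action, and identify it with $G\times_T\wh M$. On the bundle $E\oplus T(G/T)$ over $P$, let $D$ be the sum of $\nabla^c$ and the canonical connection of $G/T$. Let $\psi$ be the product of $\varphi$ on the first summand and the Euler polynomial on the second. Then $\psi(D)$ has degree $\dim P$. The form $A$ is pulled back from $\wh M$, and $\chi(G/T)=|W_G|$. Integration over $G/T$ therefore gives
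\begin{equation}\label{e:step1}
\int_P\psi(D[A])=|W_G|\int_{\wh M}\varphi(\nabla^\red).
\end{equation}

Choose an invariant metric on $\wh M$ which restricts to $g$ at $\e=\infty$. Extend it to a $G$-invariant metric on $P$ by requiring that, along the fiber over the base point of $G/T$, the fields $K_Z$ with $Z\in\ft^\perp$ be orthogonal to the fiber and have length $|Z|$. Now apply Section \ref{s:space} to $P$, and call the new parameter $\delta$. We obtain $\wh P$, a smooth form $A'$ and a corresponding endomorphism $B'$. By \eqref{e:shift}, the connection
\[
D''=\big(D[A']\big)[A]
\]
over $\wh P$ has moment $\mu^D\circ B'B$. We apply Stokes' theorem to the closed form $\psi(D'')$.

On a boundary hypersurface lying over an adiabatic face of $\wh M$, the map $B$ vanishes on $\g_x^\perp$, where $x$ is the underlying point of $M$. Such a hypersurface contributes nothing, by Lemma \ref{l:vanish}. On an adiabatic face of $\wh P$, let $\fs$ be the isotropy algebra of the underlying point of $P$. By \eqref{e:Bprop}, $B$ is symmetric and is the identity on $\fs$, so it preserves $\fs^\perp$. Since $B'$ vanishes on $\fs^\perp$, so does $B'B$, and Lemma \ref{l:vanish} applies again. The two remaining hypersurfaces are $\{\delta=\infty\}$, where $A'=0$, and $\{\e=\infty\}$, where $A=0$. Hence
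\begin{equation}\label{e:step2}
\int_P\psi(D[A])=\int_{(G\times_TM)\times(0,\infty]}\psi(D[A']).
\end{equation}

We compute the right hand side on the compactification $G\times_T\wh M_T$. Along the fiber over the base point, our choice of metric gives
\[
A'(K_Z+\zeta)=(1+\delta^2)^{-1}Z+A^T(\zeta)\qquad\text{for}\quad Z\in\ft^\perp,\ \zeta\in T\wh M_T .
\]
Over this fiber the bundle is $TM\oplus\ft^\perp$, and $D[A']$ restricts to $(\nabla\oplus d)[A^T]$. Let $D^{\mathrm{ind}}$ be the connection induced from this restriction by the canonical connection of $G\to G/T$. The difference $\theta=D[A']-D^{\mathrm{ind}}$ vanishes along the fibers, and
\[
\theta(K_Z)=\frac{\delta^2}{1+\delta^2}\,\mu^D(Z)\qquad\text{for}\quad Z\in\ft^\perp .
\]
Thus $\theta=0$ at $\delta=0$. At $\delta=\infty$ both connections are the canonical one on $T(G/T)$. Each term of their Chern--Simons form for $\psi$ there contains a factor $\theta$ and the Euler form of $G/T$, and so it vanishes. We may therefore replace $D[A']$ by $D^{\mathrm{ind}}$ in \eqref{e:step2}.

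Let $\Omega$ be the curvature of $G\to G/T$. Let $e(X)$ be the equivariant Euler form of the trivial bundle $\ft^\perp$, which is a nonzero multiple of $\Delta(X)$. Integration along the fiber and Lemma \ref{l:torus} give
\[
\int\psi(D^{\mathrm{ind}})=\int_{G/T}f(\Omega),\qquad
f=\int_{\wh M_T}\psi_X\big((\nabla\oplus d)[A^T]\big)=\pi_Q\Big(e\cdot b\big(\varphi_X(\nabla)\big)\Big).
\]
For polynomials $f$ of the degree of $e$ we have
\[
\int_{G/T}f(\Omega)=\sum_{w\in W_G}(f/e)(wX).
\]
Indeed, both sides transform by the sign character of $W_G$, and both equal $|W_G|$ for $f=e$. Together with \eqref{e:step1} and \eqref{e:step2}, this proves \eqref{e:lower}.

Finally, we use \eqref{e:dW} and apply \eqref{e:loc} to two cylinders over $M$. This gives
\[
J_\e(M)=\Ren b\big(\varphi_X(\nabla^\red_\e)\big)
=\Ren b\big(\varphi_X(\nabla)\big)-\int_{M\times[\e,\infty]}\varphi(\nabla^\red),
\]
which tends to zero by \eqref{e:lower}.
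\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Limit of the defect: Maximal rank part}\label{s:max}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we show that $J_\e(\partial W)\to0$ for every compact oriented Riemannian $G$-manifold $W$ of dimension $4k$, and we complete the proof of Theorem \ref{t:main}.

If $v$ is tangent to $W^T$ at $x$, then $K^*v$ is $T$-invariant, so it lies in $\ft$. It is also orthogonal to $\g_x\supset\ft$, so it is zero. Thus $A$ pulls back to zero on $W^T$, and $\nabla^\e$ and $\nabla^\red_\e$ agree there. Since $g_\e$ is a product near $\partial W$, we get from \eqref{e:dW}, \eqref{e:J} and Stokes' theorem
\[
J_\e(\partial W)=\int_W\varphi(\nabla^\red_\e)-\Ren\int_{W^T}\frac{\varphi_X(\nabla^\red_\e)}{e_X}.
\]
The fixed set $\wh W^T$ is transversal to the boundary of $\wh W$. Along it, we let $e_X$ be the equivariant Euler form of $\nabla^\red$ on the part of $E$ with nonzero weights. Then the two integrands extend to smooth closed forms on $\wh W$ and $\wh W^T$. Hence
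\begin{equation}\label{e:faces}
\lim_{\e\to0}J_\e(\partial W)=\sum_Nc(N),\qquad
c(N):=\int_N\varphi(\nabla^\red)-\Ren\int_{N^T}\frac{\varphi_X(\nabla^\red)}{e_X}.
\end{equation}
If the isotropy groups on $\Sigma_N$ do not have maximal rank, then $N^T$ is empty, and $c(N)=0$ by \eqref{e:Bprop} and Lemma \ref{l:vanish}.

Suppose now that they have maximal rank. Let $\Sigma$ be the union of the principal orbits of $\Sigma_N$, which is open and of full measure. Let $H$ be their isotropy group and $V$ the normal representation of $\Sigma_N$, so that $V^\h=0$. As in Lemma \ref{l:bord}, the normal bundle $\nu$ of $\Sigma$ is a bundle over $S=\Sigma/G$, with fiber $F=G\times_HV$ and compact structure group $\Kk$. Write $T\Sigma=O\oplus\Hh$, where $O$ is tangent to the orbits and $\Hh$ is orthogonal to them. Parallel transport in $\nu$ along curves tangent to $\Hh$ is equivariant and isometric, so it defines a $\Kk$-connection. Let $\Omega$ be its curvature, and let $\Omega^S$ be the curvature of the quotient metric on $S$.

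\begin{lemma}\label{l:universal}
There is an invariant polynomial $c_{H,V}$, depending only on $G,Q,H,V$ and $\varphi$, such that
\[
c(N)=\int_Sc_{H,V}(\Omega^S,\Omega).
\]
The integrand is a polynomial of degree $\dim S$ in the Pontryagin forms of $S$ and the Chern--Weil forms of $\Omega$ for $\Kk_0$.
\end{lemma}

\begin{proof}
We use the coordinates $(u,\e)\mapsto(\exp(\e u),\e)$, $u\in\nu$, near the interior of $N$. Let $u$ lie over a point $x$ with isotropy group $H$. By the proof of Proposition \ref{p:smooth}, at $\e=0$ we have
\[
U=O\oplus\{(Zu,Z):Z\in\h\},\qquad E=\Hh\oplus E',
\]
where $E'$ is the orthogonal complement of $\{(Zu,Z):Z\in\h\}$ in $V\oplus\g$.

Next we compute $A$ on a tangent vector $\zeta$ to $\nu$. Write $A\zeta=Z_0+Z_1$ at $\e=0$, with $Z_0\in\h^\perp$ and $Z_1\in\h$. By \eqref{e:A}, $K_{Z_0}$ is the component of $dx(\zeta)$ in $O$. For a fixed $Z'\in\g$, the field $d(\exp t\,\cdot\,)\zeta-K_{Z'}$ is a Jacobi field along $\exp(tu)$. Its initial value is tangent to $\Sigma$, and its initial derivative is $\nabla_\zeta u-\mu(Z')u$. For $Z\in\h$ we have $K_Z=tZu+O(t^3)$ in a parallel frame, and $Zu$ is normal to $\Sigma$. We insert this into \eqref{e:A} with $t=\e$ and $Z'=A\zeta$, divide by $\e^2$, and let $\e\to0$. The result is
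\[
Q(Z,Z_1)+\langle Zu,Z_1u\rangle=\langle Zu,\nabla_\zeta u-\mu(Z_0)u\rangle\qquad\text{for all }Z\in\h,
\]
which determines $Z_1$. We can now read off $\nabla^\red$ on $N$ in three types of directions.
\begin{itemize}
\item If $\zeta=K_Z$ with $Z\in\h^\perp$, then $A\zeta=Z$, and $\nabla^\red_\zeta$ is the Lie derivative.
\item If $\zeta\in V$, then $Z_0=0$, and $Z_1$ depends only on $u,\zeta$ and on $H,V,Q$. Here $\nabla^\red_\zeta=\pi_E(d_\zeta-Z_1)\pi_E$, where $Z_1$ acts by the isotropy and adjoint representations. It acts trivially on $\Hh$.
\item If $\zeta$ is horizontal for the $\Kk$-connection, then $A\zeta=0$. As $H$ has maximal rank, $O^H=0$, so $\Hh$ is the tangent space at $x$ of the totally geodesic submanifold $W^H$. Hence $\nabla^\red_\zeta$ preserves $\Hh$ and is the Levi-Civita connection of $S$ on it. On $E'$ it is the restriction of the normal connection plus $d$, for which $E'$ is parallel.
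\end{itemize}
Thus $(E,\nabla^\red)$ on $\nu$ is the sum of the pull-back of $TS$ and of the bundle with connection induced from a $\Kk$-equivariant bundle with connection over $F$. The latter depends only on $G,Q,H,V$. The lemma follows by integration along the fibers $F$ and $F^T$, using the description of induced connections in Section \ref{s:conn}. The integrals over $F$ and $F^T$ converge by Proposition \ref{p:smooth}, applied to the disc bundle in $F$ with a $G\times\Kk$-invariant metric.
\end{proof}

\begin{proposition}\label{p:max}
All the polynomials $c_{H,V}$ are zero, and $J_\e(M)\to0$ for every closed oriented Riemannian $G$-manifold $M$ of dimension $4k-1$.
\end{proposition}

\begin{proof}
We first make an observation. Suppose that $c_{H,V}=0$ for all $V$ and all groups $H$ of maximal rank which occur as isotropy groups in $M$. Let $W$ be the bordism of Lemma \ref{l:bord}. By \eqref{e:faces} and Lemma \ref{l:universal}, $qJ_\e(M)-J_\e(M')\to0$. By Proposition \ref{p:lower}, $J_\e(M')\to0$. Hence $J_\e(M)\to0$. In particular the first assertion implies the second.

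We prove the first assertion by induction on $\dim H$. Let $S$ be any closed oriented manifold of dimension $4k-\dim F$ with a principal $\Kk_0$-bundle. Let $W$ be the associated bundle whose fiber is the disc bundle in $F=G\times_HV$. Since $V^\h=0$, all isotropy groups off the zero section have dimension smaller than $\dim H$. By the induction hypothesis and the observation above, $J_\e(\partial W)\to0$. The induction hypothesis also gives $c(N)=0$ for every adiabatic face except the one over the zero section. Both statements hold at the start of the induction too, since no smaller group then has maximal rank. So \eqref{e:faces} becomes
\[
\int_Sc_{H,V}(\Omega^S,\Omega)=0 .
\]
By Thom's theorem, a class in $H^*(BSO\times B\Kk_0;\R)$ is zero if all its characteristic numbers on such $S$ vanish. Therefore $c_{H,V}=0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:main}]
Part (1) was proved in Proposition \ref{p:eta0}, and \eqref{e:main} follows from Propositions \ref{p:eta0} and \ref{p:max}. The integral in \eqref{e:main} has a limit by Stokes' theorem, because $\tphi(\nabla^\red,\nabla^\LC)$ is smooth on $\wh M$.

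Now apply \eqref{e:dW} to a cylinder $M\times[0,1]$ along which the metric runs through the family \eqref{e:cheeger} from $g$ to $g_\e$. With \eqref{e:var} and Proposition \ref{p:eta0}, we obtain
\[
\eta_0(X;g_\e)=\eta_0(X;g)+j(\e)+\int_{M^T\times[0,1]}\frac{\varphi_X}{e_X}.
\]
If $M^T$ is empty, this completes the proof of (2). If $G=T$, all the Killing fields vanish on $M^T$, so the metrics \eqref{e:cheeger} have the same $1$-jet along $M^T$. The last integrand is then pulled back from $M^T$, and its integral is zero. In this case we also have $\nabla^\red_\e=\nabla^\e$ and $\Ren=\pi_Q$, which proves (3).
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{c:torus}]
(1) The cylinder argument above applies to any path of invariant metrics. For the signature operator and $M^T=\emptyset$, it shows that $\eta_0$ does not depend on $g$. The first claim follows from \eqref{e:torus}.

A generic integral vector $X$ generates a circle which has no fixed point on $M$. By Ossa's theorem \cite{Os}, some multiple $qM$ bounds an oriented manifold $W$ to which this circle action extends. By Donnelly's theorem,
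\[
q\,\eta_0(X)=\int_{W^{S^1}}\frac{\varphi_X}{e_X}-\operatorname{sign}W\in\mathbb Q .
\]
The poles of $\eta_0$ are rational by \eqref{e:sigma}, so $\eta_0$ has rational coefficients. Hence $\pi_Q\eta_0$ is rational when $Q$ is.

(2) Take $H=G$, $V=\mathbb C^{2k}$ and $S$ a point. The map $u\mapsto\e u$ pulls $g_\e$ back to $\e^2g_1$. So the connection on the adiabatic face over the origin is the Levi-Civita connection of $g_1$, and the claimed equality is the statement $c_{G,V}=0$.
\end{proof}

\end{document}
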